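\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\ST}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\hH}{\widehat{\mathcal{H}}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\ML}{\mathcal{M}_{\Lambda}}

\begin{document}

\title[Heat kernels by projection]{Heat kernels for non-divergence operators built on homogeneous H\"ormander vector fields: a short proof by projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $\HH=\sum a_{i,j}(t,x)X_iX_j-\partial_t$, where the $X_i$ are homogeneous H\"ormander vector fields on $\R^n$ and $(a_{i,j})$ is uniformly positive and H\"older continuous. Biagi and Bramanti proved that $\HH$ has a global heat kernel with two-sided Gaussian bounds and Gaussian bounds for its derivatives. We give a short proof of their theorem. The operator is lifted, with its variable coefficients, to a free Carnot group. Levi's series is summed there and then integrated along the fibres. One local estimate for potentials of measures gives all the regularity, and the triangle inequality produces the volume of the control balls. The only estimates quoted are the classical Gaussian bounds for a single sub-Laplacian on the group.
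\end{abstract}

\maketitle

\section{Introduction}

Let $X=\{X_1,\ldots,X_m\}$ be smooth real vector fields on $\R^n$ with the following two properties.

\begin{description}
\item[(H.1)] There are dilations $\delta_\lambda(x)=(\lambda^{\sigma_1}x_1,\ldots,\lambda^{\sigma_n}x_n)$, with integer exponents $1=\sigma_1\le\cdots\le\sigma_n$, such that $X_i(u\circ\delta_\lambda)=\lambda\,(X_iu)\circ\delta_\lambda$ for all $i$, all $\lambda>0$ and all smooth $u$.
\item[(H.2)] The $X_i$ and their iterated commutators span $\R^n$ at the origin.
\end{description}
The Grushin pair $\partial_{x_1},\,x_1^k\partial_{x_2}$ is the basic example. We are concerned with the operator
\begin{equation}\label{eq.H}
\HH=\sum_{i,j=1}^m a_{i,j}(t,x)X_iX_j-\partial_t\qquad\text{on }\R^{1+n}.
\end{equation}
The matrix $A=(a_{i,j})$ is H\"older continuous and takes its values in the set $\ML$ of symmetric matrices with eigenvalues in $[\Lambda^{-1},\Lambda]$.

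For the generators of a Carnot group, Bonfiglioli, Lanconelli and Uguzzoni proved Gaussian bounds that are uniform over constant matrices \cite{BLU1}, and then built the heat kernel of $\HH$ by Levi's parametrix method \cite{BLU2}. Faini \cite{Fa1} has extended this to coefficients of Dini type. Bramanti, Brandolini, Lanconelli and Uguzzoni \cite{BBLU} treated general H\"ormander fields, for operators that are Euclidean outside a compact set, with the help of the Schauder estimates of \cite{BrBr}. Under (H.1)--(H.2) the global result is due to Biagi and Bramanti \cite[Thm.\,1.2]{BB}. The purpose of this paper is to give it a simpler proof. To state it we need some notation.

\begin{definition}\label{def.spaces}
The \emph{control distance} $d_X(x,y)$ is the infimum of the times needed to go from $x$ to $y$ along absolutely continuous curves with velocity $\sum c_jX_j$, where the controls satisfy $\sum|c_j|\le1$. Its open balls are denoted by $B_X(x,r)$. For $0<\alpha<1$ and $\Omega\subseteq\R^{1+n}$, the space $C^\alpha_X(\Omega)$ consists of the bounded functions with
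\[
|u(t,x)-u(s,y)|\le C\big(d_X(x,y)^\alpha+|t-s|^{\alpha/2}\big).
\]
We write $u\in C^{2,\alpha}_X(\Omega)$ if $u$, $X_iu$, $X_iX_ju$ and $\partial_tu$ belong to $C^\alpha_X(\Omega)$, where $X_i$ acts by differentiation along its integral curves. The subscript ``loc'' means that the condition holds on each open $V\Subset\Omega$.
\end{definition}

\begin{theorem}[Biagi--Bramanti]\label{thm.main}
Assume \emph{(H.1)} and \emph{(H.2)}, and let $A:\R^{1+n}\to\ML$ have entries in $C^\alpha_X(\R^{1+n})$. Then there is a function $\Gamma(t,x;s,y)$ on $\R^{1+n}\times\R^{1+n}$ with the following properties.
\begin{enumerate}
\item $\Gamma$ is continuous off the diagonal.
\item $\Gamma\ge0$, and $\Gamma=0$ when $t\le s$.
\item For each $(s,y)$, the function $\Gamma(\cdot\,;s,y)$ is a $C^{2,\alpha}_{X,\mathrm{loc}}$ solution of $\HH u=0$ in $\R^{1+n}\setminus\{(s,y)\}$.
\item For each $T>0$ there is $\mathbf c>0$ such that, whenever $0<\tau:=t-s\le T$,
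\begin{gather*}
\Gamma\ge\frac{\mathbf c^{-1}}{|B_X(x,\sqrt\tau)|}\exp\Big(-\mathbf c\,\frac{d_X(x,y)^2}{\tau}\Big),\\
\Gamma+\sqrt\tau\,|X_i\Gamma|+\tau|X_iX_j\Gamma|+\tau|\partial_t\Gamma|\le\frac{\mathbf c}{|B_X(x,\sqrt\tau)|}\exp\Big(-\frac{d_X(x,y)^2}{\mathbf c\,\tau}\Big).
\end{gather*}
Here $1\le i,j\le m$ and the derivatives act on $(t,x)$.
\item There is $\delta>0$ with the following property. Let $\mu\ge0$, $T>0$ and $\mu T<\delta$. Let $g\in C(\R^n)$ and $f\in C([0,T]\times\R^n)\cap C^\alpha_{X,\mathrm{loc}}((0,T)\times\R^n)$ be bounded in modulus by a multiple of $\exp(\mu\,d_X(x,0)^2)$. Then the integrals in
\[
u(t,x)=\int_{\R^n}\Gamma(t,x;0,y)g(y)\,dy-\int_0^t\!\!\int_{\R^n}\Gamma(t,x;s,y)f(s,y)\,dy\,ds
\]
converge for $0<t\le T$, and $u$ extends continuously to $[0,T]\times\R^n$ with $u(0,\cdot)=g$. Moreover $u\in C^{2,\alpha}_{X,\mathrm{loc}}((0,T)\times\R^n)$ and $\HH u=f$.
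\item If $s<\theta<t$, then $\Gamma(t,x;s,y)=\int_{\R^n}\Gamma(t,x;\theta,\xi)\,\Gamma(\theta,\xi;s,y)\,d\xi$.
\item If $A$ is smooth, then $\HH$ is $C^\infty$-hypoelliptic and $\HH\Gamma(\cdot\,;s,y)=-\delta_{(s,y)}$ in $\mathcal D'(\R^{1+n})$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{BB} the $X_i$ are also assumed linearly independent, and $f$ is taken in $C^\alpha_X([0,T]\times\R^n)$. We need neither restriction. We have also corrected a sign: in the preprint of \cite{BB} the two integrals in (5) are added. For $f=1$ and $g=0$, that would give a bounded nonnegative solution of $\HH u=1$, $u(0,\cdot)=0$. By the minimum principle of Section~\ref{sub.pos}, the only bounded solution is $-t$.
\end{remark}

The proof in \cite{BB}, the only one we know of, lifts to a Carnot group just the operators with \emph{constant} matrix. Their kernels on $\R^n$ come from \cite{BiBo1,BiBo2}. They are estimated through \cite{BLU1}, \cite{BBG} and a global form of the Nagel--Stein--Wainger volume estimates. The construction of $\Gamma$ and its regularity are then referred to \cite[Part II]{BBLU}. It is remarked in \cite{BB} that projection from the group, which gives the Harnack inequalities of that paper, would not give a simple construction of $\Gamma$. We show that it does, for three reasons.

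First, $\R^n$ is a coset space $K\backslash\G$ of a free Carnot group, and the lifted coefficients are $K$-invariant. Levi's series $\hG$ on $\G$ inherits this invariance, so we can put
\begin{equation}\label{eq.Gamma}
\Gamma(t,x;s,y)=\int_K\hG(t,p;s,kq)\,dk,
\end{equation}
where $p,q\in\G$ are any points above $x,y$. Second, the integral over $K$ of a Gaussian on $\G$ is comparable to a Gaussian on $\R^n$. This follows from the triangle inequality, with no information on the volume of balls (Lemma~\ref{lem.fibre}). Third, on $\G$ a dyadic decomposition in time gives a local $C^{2,\alpha}$ estimate for the potential $\hG\nu$ of a measure $\nu$ (Proposition~\ref{prop.local}). Taking for $\nu$ the Haar measure of a fibre gives (3) and the derivative bounds in (4). Taking the lifted data gives the regularity and the equation in (5).

No result of the papers cited above is used, and no Schauder theory. The only estimates we quote are those of Theorem~\ref{thm.gamma}, on the heat kernel of one sub-Laplacian. We also use textbook facts on Lie groups and, for (7), H\"ormander's theorem.

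Several of the ideas are not ours. The lifting through a group action goes back to Folland \cite{Fo2}; see also \cite{BiBo1,Ga}. Faini \cite{Fa2} lifts variable coefficients to obtain global Schauder estimates. Heat kernels of sums of squares on homogeneous spaces were studied by Maheux \cite{Ma} and by Dziuba\'nski and Sikora \cite{DS}. Lemma~\ref{lem.fibre} corresponds to \cite[Prop.\,4.2 and 4.4]{BBG}, and the averaging in its proof is close to the way \cite{DS} treats Poisson kernels. The use of automorphisms of a free group in Lemma~\ref{lem.frozen} comes from \cite{BU,BLU1}, and Lipschitz dependence on the matrix is in \cite[Prop.\,6.2]{BF}. Levi's series \cite{Fr}, dyadic proofs of H\"older estimates, and chaining for lower bounds \cite{FS} are classical.

\section{Notation and preliminary results}\label{sec.prelim}

Let $\G$ be the simply connected Lie group whose Lie algebra is free nilpotent of step $\sigma_n$ on generators $Y_1,\ldots,Y_m$, viewed as left-invariant vector fields. We write $e$ for its identity, $D_\lambda$ for its dilations, $Q$ for its homogeneous dimension and $dp$ for its bi-invariant Haar measure. Let $d$ be the control distance of the $Y_i$, with balls $B(p,r)$, and put $|p|=d(e,p)$. Recall that $d$ is left-invariant and $1$-homogeneous, induces the topology of $\G$, and has compact closed balls.

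Points of the product group $\ST=\R\times\G$ are written $z=(t,p)$ and $\zeta=(s,q)$, and \emph{$\tau$ always stands for $t-s$}. We put
\[
D_\lambda z=(\lambda^2t,D_\lambda p),\qquad \rho(z,\zeta)=\max\{d(p,q),|\tau|^{1/2}\}.
\]
The open $\rho$-balls are denoted by $U_r(z)$, or by $U_r$ when the centre is $(0,e)$. The H\"older norms $\|\cdot\|_{\beta,U}$ and $\|\cdot\|_{2,\alpha,U}$ refer to $\rho$ and the $Y_i$, and $\|\cdot\|_{0,U}$ is the supremum norm. We omit $U$ when $U=\ST$. A \emph{derivative of weight $\ell$} is a product $W$ of factors $Y_i$ and $\partial_t$, which count $1$ and $2$ respectively. Finally,
\[
E_\kappa(t,p)=t^{-Q/2}e^{-|p|^2/(\kappa t)}\quad(t>0),\qquad E_\kappa(t,p)=0\quad(t\le0),
\]
and $E_\kappa(z;\zeta)=E_\kappa(\zeta^{-1}z)$.

\begin{lemma}\label{lem.lift}
There are a surjective submersion $\pi:\G\to\R^n$ and a closed unimodular subgroup $K$, with Haar measure $dk$, such that the fibres of $\pi$ are the cosets $Kq$ and:
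\begin{itemize}
\item[(a)] $\pi(p\exp(\theta Y_i))=\exp(\theta X_i)(\pi p)$ for all $\theta\in\R$;
\item[(b)] $d_X(\pi p,\pi q)=\min_{k\in K}d(p,kq)$;
\item[(c)] $\int_\G F(q)\,dq=\int_{\R^n}\int_KF(kq_y)\,dk\,dy$ for Borel $F\ge0$, where $q_y$ is any point of $\pi^{-1}(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
By (H.1), the $i$-th coefficient of a commutator of length $j\ge1$ is smooth and homogeneous of degree $\sigma_i-j$. It therefore vanishes if $j>\sigma_i$, and otherwise is a polynomial in the variables of exponent less than $\sigma_i$. So $Y_i\mapsto X_i$ extends to a homomorphism of Lie algebras. The fields in its image are triangular, hence complete and divergence free.

A homomorphism from a finite-dimensional Lie algebra to complete vector fields integrates to a smooth right action of the simply connected group \cite[Thm.\,20.16]{Lee}. We obtain an action with $x\cdot\exp(\theta Y_i)=\exp(\theta X_i)(x)$, which preserves Lebesgue measure. Let $\pi(p)=0\cdot p$ and let $K$ be the stabilizer of $0$. Then (a) holds. By (H.2), $\pi$ is a submersion at $e$, and hence everywhere by equivariance. Its image contains a neighbourhood of $0$, and $\pi\circ D_\lambda=\delta_\lambda\circ\pi$, so $\pi$ is onto.

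By uniqueness for ODEs, the $X$-curve from $\pi p$ with given controls is the projection of the $Y$-curve from $p$ with the same controls. This gives (b); the minimum is attained because $Kq$ is closed. The group $K$ is unimodular because its adjoint action is unipotent. Finally, (c) is Weil's formula \cite[\S2.6]{Fo3}, which holds for any nonzero invariant Radon measure on $K\backslash\G$ once $dk$ is suitably normalized.
\end{proof}

\begin{remark}\label{rem.transfer}
For a function $u$ on an open subset of $\R^{1+n}$, put $\widehat u(t,p)=u(t,\pi p)$. By (a), $Y_i\widehat u=\widehat{X_iu}$ whenever either side exists. By (b), $\pi$ is $1$-Lipschitz and maps $B(p,r)$ onto $B_X(\pi p,r)$. Also, any two points of $B_X(\pi p,r)$ have preimages in $B(p,3r)$ at the same mutual distance. Hence lifting preserves H\"older bounds, and $u$ is locally $C_X^{2,\alpha}$ if and only if $\widehat u$ is locally $C^{2,\alpha}$. We also see that $0<|B_X(x,r)|<\infty$.
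\end{remark}

\begin{lemma}\label{lem.fibre}
For $\tau,\kappa>0$, $x=\pi p$ and $y=\pi q$, let $I_\kappa(x,y)=\int_KE_\kappa(t,p;s,kq)\,dk$. Then, with $C$ depending only on $\kappa$ and $\G$,
\[
C^{-1}\exp\Big(-\frac{4\,d_X(x,y)^2}{\kappa\tau}\Big)\le|B_X(x,\sqrt\tau)|\,I_\kappa(x,y)\le C\exp\Big(-\frac{d_X(x,y)^2}{2\kappa\tau}\Big).
\]
\end{lemma}

\begin{proof}
Since $d$ is left-invariant and $K$ is unimodular, $I_\kappa$ is independent of the choice of $p,q$ and is symmetric. Put $B=B_X(x,\sqrt\tau)$. Lemma~\ref{lem.lift}(c) and scaling give
\begin{equation}\label{eq.mass}
\int_{\R^n}I_\kappa(y,y')\,dy'=C_\kappa,\qquad
\int_BI_\kappa(x,y')\,dy'\ge\int_{B(p,\sqrt\tau)}E_\kappa(t,p;s,w)\,dw=c_\kappa>0.
\end{equation}
Given $y'$, choose $q'$ above it with $d(q,q')=d_X(y,y')$. For every $k\in K$ we have $d(p,kq')^2\le2d(p,kq)^2+2d_X(y,y')^2$, whence
\[
I_\kappa(x,y)\le e^{d_X(y,y')^2/(\kappa\tau)}\,I_{2\kappa}(x,y').
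\]
Put $a=d_X(x,y)^2/(\kappa\tau)$ and recall that $d(p,kq)\ge d_X(x,y)$. For all $y'\in B$ we obtain
\begin{gather*}
I_\kappa(x,y)\le e^{-a/2}I_{2\kappa}(y,x)\le e^{-a/2+1/(2\kappa)}\,I_{4\kappa}(y,y'),\\
I_{\kappa/2}(x,y')\le e^{4a+4/\kappa}\,I_\kappa(x,y).
\end{gather*}
Integrate both lines over $y'\in B$ and use \eqref{eq.mass}.
\end{proof}

\section{Operators with constant coefficients on the free group}\label{sec.const}

We use the following classical facts; see \cite[\S3]{Fo1} and \cite[Thm.\,IV.4.2 and IV.4.3]{VSC}.

\begin{theorem}\label{thm.gamma}
The heat kernel $\gamma$ of $\sum Y_i^2$, extended by zero for $t\le0$, is smooth on $\ST\setminus\{(0,e)\}$ and solves $\partial_t\gamma=\sum Y_i^2\gamma$ there. It satisfies $\gamma\circ D_\lambda=\lambda^{-Q}\gamma$ and, for $t,t'>0$,
\[
\int_\G\gamma(t,p)\,dp=1,\qquad\gamma(t+t',p)=\int_\G\gamma(t,w^{-1}p)\gamma(t',w)\,dw.
\]
There is $c>0$ with $\gamma\ge cE_c$. For each derivative $W$ of weight $\ell\ge0$ there is $C$ with $|W\gamma|\le Ct^{-\ell/2}E_C$ for $t>0$.
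\end{theorem}

Since $\G$ is free, a linear change of variables handles every constant matrix.

\begin{lemma}\label{lem.frozen}
There are functions $\gamma_B$ on $\ST\setminus\{(0,e)\}$, jointly smooth in $B=(b_{i,j})\in\ML$ and $z$, positive for $t>0$ and zero for $t\le0$, such that
\[
\partial_t\gamma_B=\sum b_{i,j}Y_iY_j\gamma_B,\qquad\gamma_B\circ D_\lambda=\lambda^{-Q}\gamma_B,\qquad\int_\G\gamma_B(1,p)\,dp=1.
\]
There are $C,\kappa_0$, depending only on $\G$ and $\Lambda$, such that for $t>0$ and all $W$ of weight $\ell\le4$,
\begin{equation}\label{eq.frozen}
|W\gamma_B|+|\nabla_BW\gamma_B|\le Ct^{-\ell/2}E_{\kappa_0}.
\end{equation}
\end{lemma}

\begin{proof}
The fields $Y_j^B=\sum_i(B^{1/2})_{i,j}Y_i$ satisfy $\sum_j(Y_j^B)^2=\sum b_{i,j}Y_iY_j$. By freeness there is an automorphism $\Theta_B$ of $\G$ taking $Y_j^B$ to $Y_j$ for each $j$. In exponential coordinates it is linear, commutes with dilations and depends smoothly on $B$. The functions
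\[
\gamma_B(t,p)=|\det\Theta_B|\,\gamma(t,\Theta_Bp)
\]
satisfy the three identities. By homogeneity it suffices to prove \eqref{eq.frozen} at $t=1$.

Coordinate derivatives on $\G$ are combinations, with polynomial coefficients, of products of the $Y_i$. So $W\gamma_B(1,p)$ and its $B$-derivatives are finite sums of terms $h(B,p)\,(W'\gamma)(1,\Theta_Bp)$, where $W'$ is a derivative and $h$ is a polynomial in $p$ with coefficients smooth in $B$. By homogeneity and compactness, $|\Theta_Bp|\ge c|p|$ for all $B\in\ML$. Now Theorem~\ref{thm.gamma} gives \eqref{eq.frozen}.
\end{proof}

\section{Operators with H\"older continuous coefficients}\label{sec.var}

Until Section~\ref{sub.proof} we work on the group. We fix any $A:\ST\to\ML$ with $\|A\|_\alpha<\infty$ and put $\hH=\sum a_{i,j}(z)Y_iY_j-\partial_t$. The Gaussian parameters $\kappa$ and $\kappa_*$ depend only on $\G$ and $\Lambda$. The constants $C,c>0$ may also depend on $\alpha$, on a time bound $T$ and on an upper bound for $\|A\|_\alpha$.

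\subsection{Levi's series}
All our kernels $F(z;\zeta)$ vanish for $\tau\le0$. They act on measures, and compose, by
\[
F\nu(z)=\int_\ST F(z;\zeta)\,d\nu(\zeta),\qquad (FF')(z;\zeta)=\int_\ST F(z;z')F'(z';\zeta)\,dz'.
\]
A function $\phi$ is identified with the measure $\phi\,d\zeta$. For $\tau>0$ let
\[
Z(z;\zeta)=\gamma_{A(\zeta)}(\zeta^{-1}z),\qquad R(z;\zeta)=\hH Z(z;\zeta)=\sum\big(a_{i,j}(z)-a_{i,j}(\zeta)\big)Y_iY_jZ(z;\zeta),
\]
with derivatives acting on $z$. We define
\[
\Phi=\sum_{j\ge1}R^j,\qquad\hG=Z+Z\Phi.
\]

\begin{lemma}\label{lem.series}
There is $\kappa\ge\kappa_0$ for which the following hold.
\begin{itemize}
\item[(a)] $\hG$ is continuous off the diagonal, and for $0<\tau\le T$
\[
|\Phi|\le C\tau^{\alpha/2-1}E_\kappa,\qquad|Z\Phi|\le C\tau^{\alpha/2}E_\kappa,\qquad|\hG|\le CE_\kappa.
\]
These bounds remain true if $R$ is replaced by $|R|$ in the definitions.
\item[(b)] The kernel associated with the matrix $z\mapsto A(z_0D_rz)$ is $r^Q\,\hG(z_0D_rz;z_0D_r\zeta)$.
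\item[(c)] Let $F=Z$ or $F=\hG$. Let $\varphi$ be continuous on $[t_1,t_1+T]\times\G$, with $|\varphi(s,q)|\le Me^{\mu|q|^2}$ and $0\le4\kappa\mu T\le1$. Then $\int_\G F(t,p;s,q)\varphi(s,q)\,dq$ is continuous in $(t,p,s)$ for $t_1\le s\le t\le t_1+T$, if it is given the value $\varphi(t,p)$ at $s=t$. If $\varphi$ is bounded, then also $\int_\G F(t,p;\zeta)\varphi(t,p)\,dp\to\varphi(\zeta)$ as $t\downarrow s$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq.frozen}, $|R|\le C\rho^\alpha\tau^{-1}E_{\kappa_0}\le C\tau^{\alpha/2-1}E_{2\kappa_0}$. For $a>0$ put
\[
P_a(z;\zeta)=\frac{\tau^{a-1}}{(a-1)!}\,\gamma(\lambda\tau,q^{-1}p),
\]
where $(a-1)!$ is Euler's gamma function at $a$. The semigroup law and the beta integral give $P_aP_b=P_{a+b}$. By the lower bound for $\gamma$, we can fix $\lambda=\lambda(\G,\Lambda)$ so that $Z\le CP_1$ and $|R|\le CP_{\alpha/2}$. Then
\[
|R|^j\le C^jP_{j\alpha/2},\qquad Z|R|^j\le C^{j+1}P_{1+j\alpha/2}.
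\]
Summing over $j$ gives the three bounds, and locally uniform convergence for $\tau>0$.

If two kernels are continuous for $\tau>0$ and are $O(P_a)$ and $O(P_b)$, then their composition is continuous for $\tau>0$. Indeed, write the intermediate time as $s+\theta\tau$. For each $\theta\in(0,1)$ the integral over $\G$ is continuous in $(z,\zeta)$, and it is $O((1-\theta)^{a-1}\theta^{b-1})$ locally uniformly. So $\hG$ is continuous for $\tau>0$. Its upper bound gives continuity at points with $\tau=0$ and $p\ne q$.

(b) Under this substitution $Z$, $R$ and $dz'$ scale by $r^Q$, $r^{Q+2}$ and $r^{Q+2}$, so the identity holds for each term $ZR^j$.

(c) Substitute $q^{-1}p=D_{\sqrt\tau}\,w$ in either integral; the Jacobian is $\tau^{Q/2}$. By (a),
\[
\tau^{Q/2}F=\gamma_{A(\zeta)}(1,w)+O(\tau^{\alpha/2}).
\]
Moreover $|F|\le CE_\kappa$, and $|q|^2\le2|p|^2+2T|w|^2$ gives
\begin{equation}\label{eq.growth}
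\tau^{Q/2}E_\kappa(z;\zeta)\,e^{\mu|q|^2}\le e^{2\mu|p|^2}e^{-|w|^2/(2\kappa)}.
\end{equation}
Both claims follow by dominated convergence, since $\int\gamma_B(1,w)\,dw=1$.
\end{proof}

\subsection{Regularity of potentials}
We first treat densities supported in the unit ball.

\begin{lemma}\label{lem.dyadic}
Let $\phi$ be a bounded Borel function vanishing outside $U_1$. Then
\[
\|R\phi\|_{\alpha/2,U_1}\le C\|\phi\|_0,\qquad\|R\phi\|_{\alpha,U_1}\le C\|\phi\|_{\alpha/2},\qquad\|Z\phi\|_{2,\alpha,U_1}\le C\|\phi\|_\alpha.
\]
If $\|\phi\|_\alpha<\infty$, then $\hH(Z\phi)=R\phi-\phi$ in $U_1$.
\end{lemma}

\begin{proof}
Take $\chi\in C^\infty(\R)$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$, and let $\psi(t)=\chi(t)-\chi(4t)$. In this proof $r$ runs over $1,\frac12,\frac14,\ldots$. Put
\[
\gamma_{B,r}=\psi(t/r^2)\gamma_B,\qquad Z_r=\psi(\tau/r^2)Z,\qquad R_r=\psi(\tau/r^2)R.
\]
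Each $Z_r\phi$ is smooth. On $U_1$ we have $Z\phi=\sum_rZ_r\phi$ and $R\phi=\sum_rR_r\phi$, because only $\tau<2$ occurs. Let $G_r$ be $E_{\kappa_0}$ times the indicator of $\{t\le3r^2\}$. For $W$ of weight $\ell\le4$ and $0\le\beta\le\alpha$, \eqref{eq.frozen} and scaling give
\begin{equation}\label{eq.piece}
|W\gamma_{B,r}|+|\nabla_BW\gamma_{B,r}|\le Cr^{-\ell}G_r,\qquad\int G_r(\zeta^{-1}z)\rho(z,\zeta)^\beta\,d\zeta\le Cr^{2+\beta}.
\end{equation}
For fixed $B$, the integral $\int\gamma_{B,r}(\zeta^{-1}z)\,d\zeta$ does not depend on $z$. Hence, for $\ell\ge1$,
\[
WZ_r\phi(z)=\int\Big[(W\gamma_{A(\zeta),r})(\zeta^{-1}z)\,\phi(\zeta)-(W\gamma_{A(z),r})(\zeta^{-1}z)\,\phi(z)\Big]d\zeta.
\]
Since $\ML$ is convex and $\|A\|_\beta\le C$, \eqref{eq.piece} yields
\begin{equation}\label{eq.cancel}
|WZ_r\phi|\le C\|\phi\|_\beta\,r^{2+\beta-\ell}\qquad(1\le\ell\le4,\ 0\le\beta\le\alpha).
\end{equation}
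Also $|Z_r\phi|\le C\|\phi\|_0\,r^2$.

Fix $z,z'\in U_1$ and write $\rho=\rho(z,z')$. We shall use the bound
\begin{equation}\label{eq.sum}
\sum_rr^\alpha\min\{1,\rho/r\}\le C\rho^\alpha,
\end{equation}
together with the mean value inequality
\begin{equation}\label{eq.mean}
|V(z)-V(z')|\le\frac\rho r\Big(r\max_i\|Y_iV\|_{0,U_r(z')}+r^2\|\partial_tV\|_{0,U_r(z')}\Big)\qquad(\rho<r).
\end{equation}
The latter follows by integrating along a nearly minimizing control curve and then in time.

\smallskip
\emph{The potential $Z\phi$.} Let $W$ have weight at most $2$. By \eqref{eq.cancel} with $\beta=\alpha$ and \eqref{eq.mean},
\[
|WZ_r\phi|\le C\|\phi\|_\alpha r^\alpha,\qquad|WZ_r\phi(z)-WZ_r\phi(z')|\le C\|\phi\|_\alpha r^\alpha\min\{1,\rho/r\}.
\]
So the series can be differentiated termwise, and \eqref{eq.sum} gives the third estimate. For dyadic $\varepsilon$, the cutoffs with $r>\varepsilon$ add up to $1-\chi(\tau/\varepsilon^2)$. Therefore
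\[
\hH\sum_{r>\varepsilon}Z_r\phi(z)=\int\big(1-\chi(\tau/\varepsilon^2)\big)R(z;\zeta)\phi(\zeta)\,d\zeta+\int\varepsilon^{-2}\chi'(\tau/\varepsilon^2)Z(z;\zeta)\phi(\zeta)\,d\zeta.
\]
As $\varepsilon\to0$ this tends to $R\phi(z)-\phi(z)$, by Lemma~\ref{lem.series}(c) and $\int\chi'=-1$.

\smallskip
\emph{The potential $R\phi$.} By \eqref{eq.piece}, $|R_r\phi|\le C\|\phi\|_0r^\alpha$. For $r>\rho$ we write
\[
R_r\phi(z)-R_r\phi(z')=\sum_{i,j}\big(a_{i,j}(z)-a_{i,j}(z')\big)Y_iY_jZ_r\phi(z)+V(z)-V(z'),
\]
where $V=\sum_{i,j}Y_iY_jZ_r\big[(a_{i,j}(z')-a_{i,j})\phi\big]$ is smooth. For $z''\in U_r(z')$ we have $|A(z')-A(\zeta)|\le C(r^\alpha+\rho(z'',\zeta)^\alpha)$. So \eqref{eq.piece} gives $|WV|\le C\|\phi\|_0r^{\alpha-\ell}$ on $U_r(z')$ for $\ell\le2$. Combining this with \eqref{eq.cancel}--\eqref{eq.mean}, we get
\[
|R\phi(z)-R\phi(z')|\le C\|\phi\|_\beta\,\rho^\alpha\Big(1+\sum_{r>\rho}r^\beta\Big).
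\]
The last factor is $O(1+|\log\rho|)$ for $\beta=0$ and is bounded for $\beta=\alpha/2$. This proves the first two estimates.
\end{proof}

\begin{proposition}\label{prop.local}
There is $\kappa_*\ge\kappa$ with the following property. Let $z_0=(t_0,p_0)$, $r>0$ and $z^*=(t_0+2r^2,p_0)$. Let $\nu$ be a real Radon measure carried by $\{t\ge t_0-Tr^2\}$. Suppose that $\nu$ has a density $f\in C^\alpha(U_r(z_0))$ on $U_r(z_0)$, and that
\[
N:=\int E_{\kappa_*}(z^*;\zeta)\,d|\nu|(\zeta)<\infty.
\]
Then $u=\hG\nu$ belongs to $C^{2,\alpha}(U_{r/2}(z_0))$ and solves $\hH u=-f$ there. If $f=0$ and $r^2\le T$, then $|Wu(z_0)|\le Cr^{-\ell}N$ for all $W$ of weight $\ell\le2$.
\end{proposition}

\begin{proof}
We rescale by Lemma~\ref{lem.series}(b), replacing $\nu$ by $r^{-Q}$ times its pull-back under $z\mapsto z_0D_rz$. This leaves $N$ unchanged and multiplies the H\"older seminorm of $A$ by $r^\alpha$. So we may assume that $z_0=(0,e)$ and $r=1$, and it suffices to prove the equation and the bound $\|u\|_{2,\alpha,U_{1/2}}\le CM$, where $M=N+\|f\|_{\alpha,U_1}$. Only times $t<1$ matter, and we restrict all measures to them.

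For $z\in U_1$, $\rho(z,\zeta)\ge\varepsilon$, $\tau>0$ and real $\ell\in[0,4]$, we have
\begin{equation}\label{eq.off}
\tau^{-\ell/2}E_\kappa(z;\zeta)\le C_\varepsilon(1+\tau)^{-Q/2}e^{-d(p,q)^2/(2\kappa\tau)}\le C_\varepsilon E_{4\kappa}(z^*;\zeta).
\end{equation}
The first inequality holds because $\tau\ge\varepsilon^2$ or $d(p,q)\ge\varepsilon$. The second holds because $\tau+1<2-s<\tau+3$ and $|q|^2\le2d(p,q)^2+2$.

Majorize $E_{4\kappa}$ and $|\Phi|$ by multiples of $P_1$ and $P_{\alpha/2}$, with a larger $\lambda$. This gives $\kappa_*\ge4\kappa$ such that the composition $E_{4\kappa}|\Phi|$ is at most $CE_{\kappa_*}$ for $\tau\le T+2$. Hence the measure $\phi=\nu+\Phi\nu$ satisfies
\begin{equation}\label{eq.tail}
\int E_{4\kappa}(z^*;\zeta)\,d|\phi|(\zeta)\le CM.
\end{equation}
For $z\in U_{0.9}$ we have $\int\tau^{\alpha/2-1}E_\kappa(z;\zeta)\,d|\nu|(\zeta)\le CM$, using the bound on $f$ inside $U_1$ and \eqref{eq.off} outside. By Lemma~\ref{lem.series}(a), Fubini's theorem and $\Phi=R+R\Phi$, it follows that
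\begin{equation}\label{eq.volterra}
u=Z\phi,\qquad\phi=f+R\phi,\qquad|\phi|\le CM\qquad\text{on }U_{0.9}.
\end{equation}

For $b\in\{0.9,\,0.8,\,0.7\}$, take $\eta\in C_c^\infty(U_b)$ equal to $1$ near the closure of $U_{b-0.1}$, and put $\phi'=(1-\eta)\phi$. By \eqref{eq.frozen}, \eqref{eq.off} and \eqref{eq.tail}, we may differentiate $Z\phi'$ and $Z(a_{i,j}\phi')$ under the integral near that closure. Their derivatives of weight at most $4$ are bounded there by $CM$. Thus, on $U_{b-0.1}$, these functions have $C^{2,\alpha}$ norm at most $CM$, and
\[
\hH(Z\phi')=R\phi'=\sum_{i,j}\big(a_{i,j}Y_iY_jZ\phi'-Y_iY_jZ(a_{i,j}\phi')\big)
\]
has $C^\alpha$ norm at most $CM$.

To the remaining part $\eta\phi$ we apply the three estimates of Lemma~\ref{lem.dyadic} in turn, one for each value of $b$. With \eqref{eq.volterra} they give successively
\[
\|\phi\|_{\alpha/2,U_{0.8}}\le CM,\qquad\|\phi\|_{\alpha,U_{0.7}}\le CM,\qquad\|u\|_{2,\alpha,U_{0.6}}\le CM.
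\]
The last step also gives $\hH u=R\phi-\phi=-f$ on $U_{0.6}$.
\end{proof}

\subsection{Positivity and the lower bound}\label{sub.pos}

\begin{proposition}\label{prop.pos}
For $s<\theta<t$,
\begin{equation}\label{eq.reprod}
\hG(t,p;s,q)=\int_\G\hG(t,p;\theta,w)\,\hG(\theta,w;s,q)\,dw.
\end{equation}
Moreover, $\hG\ge cE_c$ for $0<\tau\le T$.
\end{proposition}

\begin{proof}
We begin with a minimum principle. Let $u$ be continuous on $[s,t_1)\times\G$ and bounded on each closed substrip. Suppose that it is a $C^{2,\alpha}_{\mathrm{loc}}$ solution of $\hH u=0$ for $t>s$, with $u(s,\cdot)\ge0$. We claim that $u\ge0$.

Let $\eta\in C_c^\infty(B(e,1))$ be a probability density and put $h(p)=\int|w|\,\eta(w^{-1}p)\,dw$. Then $h\ge0$, $h(p)\ge|p|-1$, and $Y_iY_jh(p)=\int(|w|-|p|)(Y_iY_j\eta)(w^{-1}p)\,dw$ is bounded. So for large $C$ and all $\varepsilon>0$, the function $v=u+\varepsilon(h+C(t-s))$ satisfies $\hH v<0$. If $v$ were negative somewhere, it would attain a negative minimum over some strip $[s,t']\times\G$, at a time $t>s$. At that point $\partial_tv\le0$, and for $Y=\sum\xi_iY_i$,
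\[
\sum\xi_i\xi_jY_iY_jv=\frac{d^2}{d\theta^2}\Big|_{\theta=0}v(t,p\exp(\theta Y))\ge0.
\]
(The identity is clear for smooth functions. It extends to $v$ by averaging left translates, which commutes with the $Y_i$.) Hence $\hH v\ge0$ there, a contradiction. Letting $\varepsilon\to0$ proves the claim.

For bounded continuous $\varphi$, put $S_{t,s}\varphi(p)=\int\hG(t,p;s,q)\varphi(q)\,dq$. By Lemma~\ref{lem.series} and Proposition~\ref{prop.local}, this is a solution in the class just considered, with initial value $\varphi$. The minimum principle gives $\hG\ge0$. It also gives uniqueness, so $S_{t,s}=S_{t,\theta}S_{\theta,s}$. This is \eqref{eq.reprod}, because both sides of \eqref{eq.reprod} are continuous in $q$.

By compactness, $\gamma_B(1,w)$ has a positive lower bound for $B\in\ML$ and $|w|\le3$. Since $|\hG-Z|\le C\tau^{(\alpha-Q)/2}$, there is $\tau_0>0$ such that
\[
\hG(z;\zeta)\ge c\,\tau^{-Q/2}\qquad\text{if }0<\tau\le\tau_0\text{ and }d(p,q)\le3\sqrt\tau.
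\]
For arbitrary $p,q$ and $0<\tau\le T$, let $J$ be the least integer greater than $T/\tau_0+d(p,q)^2/\tau$, and put $r=\sqrt{\tau/J}$. Then $r^2\le\tau_0$ and $d(p,q)<Jr$. Choose points $q=p_0,\ldots,p_J=p$ with $d(p_{i-1},p_i)\le r$. Iterate \eqref{eq.reprod} with time step $r^2$, and restrict the $i$-th integration to $B(p_i,r)$. We obtain
\[
\hG(z;\zeta)\ge(c\,r^{-Q})^J\big(|B(e,1)|\,r^Q\big)^{J-1}\ge e^{-CJ}\tau^{-Q/2},
\]
which is the required bound.
\end{proof}

\subsection{Projection onto $\R^n$}\label{sub.proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
We apply the preceding results to the matrix $A(t,\pi p)$, which is H\"older continuous by Remark~\ref{rem.transfer}. It is invariant under $p\mapsto kp$ for $k\in K$. So Lemma~\ref{lem.series}(b) gives
\begin{equation}\label{eq.inv}
\hG(t,kp;s,kq)=\hG(t,p;s,q)\qquad(k\in K).
\end{equation}
Define $\Gamma$ by \eqref{eq.Gamma}. By \eqref{eq.inv} and the unimodularity of $K$, the integral depends on $p,q$ only through $x=\pi p$ and $y=\pi q$.

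\smallskip
\emph{Property (2) and the bounds on $\Gamma$ in (4).} We have $\hG=0$ for $\tau\le0$, and $cE_c\le\hG\le CE_\kappa$ for $0<\tau\le T$. Integrate over $K$ and apply Lemma~\ref{lem.fibre}.

\smallskip
\emph{Property (1).} Let $(z,\zeta)$ vary near a pair whose projections to $\R^{1+n}$ are distinct. By Lemma~\ref{lem.lift}(b), $\rho(z,(s,kq))$ has a positive lower bound independent of $k$. Therefore
\[
\hG(t,p;s,kq)\le Ce^{-d(p,kq)^2/C}\le C'e^{-|k|^2/C'},
\]
with constants depending on the neighbourhood. The right side is integrable on $K$ by Lemma~\ref{lem.fibre}. Dominated convergence and the openness of $\pi$ give (1).

\smallskip
\emph{Property (3) and the derivative bounds in (4).} Let $\nu$ be the image of $dk$ under $k\mapsto(s,kq)$. Its support is $\{s\}\times\pi^{-1}(y)$, and $\hG\nu$ is the lift of $\Gamma(\cdot\,;s,y)$. Proposition~\ref{prop.local} applies with $f=0$ around every point outside this support, since $N$ is finite by Lemma~\ref{lem.fibre}. With Remark~\ref{rem.transfer}, this proves (3). For (4) we may assume $T\ge1$ and take $z_0=(t,p)$, $r=\sqrt\tau$. Then $N\le I_{3\kappa_*}(x,y)$, so
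\[
|W(\hG\nu)(t,p)|\le C\tau^{-\ell/2}I_{3\kappa_*}(x,y)\qquad(\ell\le2).
\]
Lemma~\ref{lem.fibre} completes the proof of (4).

\smallskip
\emph{Property (5).} Take $\delta=1/(4\kappa_*)$. Since $d_X(\pi q,0)\le|q|$, the lifts $\widehat f$ and $\widehat g$ are $O(e^{\mu|q|^2})$. By Lemma~\ref{lem.lift}(c), $\widehat u=\hG\nu$, where $\nu$ is the measure $\widehat g\,dq$ on $\{0\}\times\G$ minus the measure $\widehat f\,d\zeta$ on $(0,T)\times\G$. Lemma~\ref{lem.series}(c) and \eqref{eq.growth} give absolute convergence, continuity on the closed strip, and the initial value. Given $z_0\in(0,T)\times\G$, choose $r$ with $r^2<t_0$ and $t_0+2r^2<T$. Then $N<\infty$, by \eqref{eq.growth} with $\kappa_*$ in place of $\kappa$. By Proposition~\ref{prop.local}, $\widehat u$ is $C^{2,\alpha}$ near $z_0$ and $\hH\widehat u=\widehat f$. Remark~\ref{rem.transfer} transfers this to $u$.

\smallskip
\emph{Property (6).} Replace $q$ by $kq$ in \eqref{eq.reprod} and integrate over $K$. This gives
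\[
\Gamma(t,x;s,y)=\int_\G\hG(t,p;\theta,w)\,\Gamma(\theta,\pi w;s,y)\,dw,
\]
which is (6) by Lemma~\ref{lem.lift}(c).

\smallskip
\emph{Property (7).} If $A$ is smooth, then $\HH=\sum_{j=1}^mV_j^2+V_0$. Here $V_j=\sum_i(A^{1/2})_{i,j}X_i$, and $V_0+\partial_t$ is a smooth combination of the $X_i$. The $C^\infty$-module spanned by $V_0,\ldots,V_m$ and their commutators is closed under brackets and contains $\partial_t$ and every $X_i$. It therefore has full rank everywhere, because $\pi$ is a surjective submersion. By H\"ormander's theorem \cite{Ho}, this rank condition makes $\HH$ hypoelliptic.

By \eqref{eq.inv} we also have $\Gamma(t,x;s,y)=\int_K\hG(t,kp;s,q)\,dk$. Hence, for bounded continuous $\varphi$,
\[
\int_{\R^n}\Gamma(t,x;s,y)\varphi(t,x)\,dx=\int_\G\hG(t,p;s,q)\widehat\varphi(t,p)\,dp.
\]
Taking $\varphi=1$ shows that $\Gamma(\cdot\,;s,y)$ is locally integrable. By Lemma~\ref{lem.series}(c), the right side tends to $\varphi(s,y)$ as $t\downarrow s$. Now let $\varphi\in C_c^\infty(\R^{1+n})$, and let $\HH^*$ be the formal adjoint of $\HH$. Continuous derivatives along the flows of the $X_i$ are also distributional derivatives. So (3) and integration by parts give
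\[
\int_{\{t>s+\varepsilon\}}\Gamma(t,x;s,y)\,\HH^*\varphi\,dx\,dt=-\int_{\R^n}\Gamma(s+\varepsilon,x;s,y)\,\varphi(s+\varepsilon,x)\,dx.
\]
As $\varepsilon\downarrow0$ the right side tends to $-\varphi(s,y)$. This proves (7).
\end{proof}

\end{document}
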